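\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\tr{{\rm tr}\,}
\def\cof{{\rm cof}\,}
\def\Leff{\mathcal{L}_{\rm eff}}

\begin{document}

\title{Degenerate Higher Derivative Scalar Fields in the Metric-Affine Formalism to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

A scalar field with second derivatives in its Lagrangian couples to the affine connection, and eliminating the connection changes its
self-interactions. Whether the resulting theory is degenerate in every foliation, and hence free of the Ostrogradsky mode, has been
decided only at low orders in the second derivatives. In this paper we answer this question for Einstein-Hilbert gravity and an arbitrary scalar
Lagrangian, assuming analyticity near an isotropic configuration and a non-degenerate metric sector. We write the elimination of the connection
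as an invertible map and solve the degeneracy conditions exactly. There are three families of solutions. One is the known quadratic
class, and one is unstable on cosmological backgrounds. The third is rational in the second derivatives and lies outside the quadratic and cubic
degenerate theories. It covariantizes the quintic Galileon without any coupling to the curvature, and it admits linearly stable de Sitter
solutions. We also show that projective invariance allows only the quadratic class.

\end{abstract}

\maketitle

\hskip 1.6cm PACS number(s): 04.50.Kd, 98.80.Cq. \vskip 0.4cm

\section{Introduction}

Scalar fields with second derivatives in the Lagrangian are used in cosmology to obtain self-acceleration and stable violations of the null energy
condition \cite{Nicolis,KGB}. A generic Lagrangian of this kind propagates an Ostrogradsky ghost. The Galileons \cite{Nicolis} avoid it in flat
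spacetime, and their equations remain of second order in curved spacetime once suitable couplings to the curvature are added \cite{DEV,Horndeski}.
Second order equations are not necessary, however \cite{ZG,GLPV}. What matters is the degeneracy of the kinetic matrix of the scalar and
the metric \cite{LN,LN2}. The degenerate higher order scalar-tensor (DHOST) theories defined by this criterion have been classified for
Lagrangians quadratic \cite{LN} and cubic \cite{cubic} in the second derivatives. For a general Lagrangian the criterion is a system of nonlinear
partial differential equations, whose structure was discussed in Ref.~\cite{CKR}. Larger classes, including non-polynomial ones, are known if
degeneracy is required only on the slices of constant $\phi$ \cite{Udeg,GaoYao,Michiwaki,Gorji}. These U-degenerate theories need a timelike scalar
gradient and in general contain an additional instantaneous mode. In this paper ``degenerate'' always has the stronger meaning,
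namely degenerate in every spacelike foliation.

Li and Wang \cite{LiWang} pointed out that these fields are sensitive to the choice between the metric and the metric-affine formalisms. For
Einstein-Hilbert gravity and an arbitrary scalar Lagrangian they reduced the connection equation to an implicit algebraic relation. They evaluated the effective
metric Lagrangian for a model linear in the second derivatives. Aoki and Shimada \cite{AS1} solved the projective invariant theories
quadratic in the connection and recovered a class of quadratic DHOST theories. They asked whether the formalism contains a theory beyond the known DHOST
classes, and they left the quintic Galileon unsolved because its connection equation is nonlinear. They later showed that projective invariance implies
U-degeneracy for an arbitrary scalar Lagrangian \cite{AS2}. Metric-affine versions of the Horndeski theory and of the quadratic DHOST theories were
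studied in Refs.~\cite{HV1,HV2,Nezhad}.

Here we determine which of the theories of Ref.~\cite{LiWang} are degenerate, with no restriction on the powers of the second derivatives. Our assumptions are
analyticity near a regular isotropic configuration and invertibility of the kinetic matrix of the metric. The answer consists of three families. Since we
obtain it by classifying the effective Lagrangians, it also applies in the metric formalism. One family is, to our knowledge, new in both formalisms.
Its simplest member is
\be\label{model}
\Leff=P+f\,\Box\phi+\frac{G\,e_3(\Pi)}{\Delta}+\frac{G^2\phi_\mu\phi^\mu\,e_4(\Pi)}{M_P^2\,\Delta^2}~,\qquad
\Delta=1-\frac{G}{M_P^2}\,\phi^\mu\phi^\nu\Pi_{\mu\nu}~,
\ee
added to the Einstein-Hilbert term. Here $\phi_\mu=\nabla_\mu\phi$ and $\Pi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, while $P$, $f$ and $G$ are arbitrary functions of
$\phi$ and $X=-\frac12\phi_\mu\phi^\mu$. The polynomials $e_k$ of a matrix $Y$ are defined by $\det(1+sY)=\sum_k s^ke_k(Y)$, and $e_k(\Pi)$ refers to
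$\Pi^\mu{}_\nu$.

In Section II we eliminate the connection and invert this operation. In Section III we solve the degeneracy conditions and apply the result
to the projective invariant theories. In Section IV we study the model (\ref{model}) and its cosmological perturbations. We summarize in Section V.

\section{The metric-affine formalism and the effective Lagrangian}

We use the signature $(-,+,+,+)$ and abbreviate $m\equiv M_P^2$. A dot between two tensors denotes their full contraction. The independent connection is
$\hat\Gamma^\rho{}_{\mu\nu}=\Gamma^\rho{}_{\mu\nu}+C^\rho{}_{\mu\nu}$, where $\Gamma$ is the Levi-Civita connection and the first lower index is the
derivative index. The action is
\be\label{action}
S=\int d^4x\sqrt{-g}\left[\frac m2\hat R+\mathcal{L}_\phi(\phi,\phi_\mu,\hat\Pi_{\mu\nu})\right]~,\qquad
\hat\Pi_{\mu\nu}\equiv\hat\nabla_\mu\hat\nabla_\nu\phi=\Pi_{\mu\nu}-C^\rho{}_{\mu\nu}\phi_\rho~.
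\ee
Up to a divergence $\hat R=R+\mathcal{C}(C)$, with
\be
\mathcal{C}(C)=g^{\mu\nu}\left(C^\rho{}_{\rho\sigma}C^\sigma{}_{\nu\mu}-C^\rho{}_{\nu\sigma}C^\sigma{}_{\rho\mu}\right)~.
\ee
This form is invariant under the projective transformation $C^\rho{}_{\mu\nu}\to C^\rho{}_{\mu\nu}+U_\mu\delta^\rho_\nu$, which a general
$\mathcal{L}_\phi$ does not respect. Following Refs.~\cite{Hehl,LiWang}, we use a Lagrange multiplier to impose either a vanishing torsion vector,
$C^\rho{}_{\rho\mu}=C^\rho{}_{\mu\rho}$, or a vanishing Weyl vector, $C^\rho{}_{\mu\rho}=0$.

Define
\be
w^{\mu\nu}=\frac{\partial\mathcal{L}_\phi}{\partial\hat\Pi_{\mu\nu}}~,\qquad t=w^\mu{}_\mu~,\qquad r^\mu=w^{\mu\alpha}\phi_\alpha~,\qquad
l^\mu=w^{\alpha\mu}\phi_\alpha~.
\ee
The connection equation says that $\frac m2\mathcal{C}(C)-w^{\mu\nu}C^\rho{}_{\mu\nu}\phi_\rho$ is stationary at fixed $w$ under the chosen constraint.
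Its unique solution in terms of $w$ was found in Ref.~\cite{LiWang}. In our conventions it reads
\be\label{csol}
C^{\sigma\mu\rho}=-\frac1m\left(\phi^\mu w^{\rho\sigma}+\phi^\rho w^{\sigma\mu}-\phi^\sigma w^{\mu\rho}
+I_1^\sigma g^{\mu\rho}+I_2^\mu g^{\rho\sigma}+I_3^\rho g^{\sigma\mu}\right)~,
\ee
where for the first and the second constraint, respectively,
\bea
&&I_1^\mu=\tfrac12(t\phi^\mu-r^\mu-l^\mu)~,\qquad I_2^\mu=\tfrac16(3r^\mu-l^\mu-3t\phi^\mu)~,\qquad I_3^\mu=\tfrac16(3l^\mu-r^\mu-3t\phi^\mu)~,\nonumber\\
&&I_1^\mu=\tfrac14(2t\phi^\mu-r^\mu-2l^\mu)~,\quad I_2^\mu=\tfrac18(3r^\mu-2l^\mu-2t\phi^\mu)~,\quad I_3^\mu=\tfrac14(2l^\mu-r^\mu-2t\phi^\mu)~.
\eea
This solution is implicit, because $w$ depends on $C$.

Only one quadratic form in $w$ is needed in what follows, $\mathcal{Q}(w)\equiv-m\,w^{\mu\nu}C^\rho{}_{\mu\nu}\phi_\rho$. In the two cases Eq.~(\ref{csol}) gives
\bea\label{Q}
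\mathcal{Q}&=&\phi_\mu\phi^\mu\left(\tfrac12t^2-w\cdot w\right)-2t\,r^\mu\phi_\mu+\tfrac12r^2+\tfrac12l^2+\tfrac53\,r\cdot l~,\nonumber\\
\mathcal{Q}&=&\phi_\mu\phi^\mu\left(\tfrac12t^2-w\cdot w\right)-\tfrac32t\,r^\mu\phi_\mu+\tfrac38r^2+\tfrac12l^2+\tfrac32\,r\cdot l~.
\eea
Contracting the connection equation with $C$ gives $\frac m2\mathcal{C}=-\mathcal{Q}/2m$. The stationary value at fixed $w$ is therefore $\mathcal{Q}/2m$, and its
derivative with respect to $w^{\mu\nu}$ is $-C^\rho{}_{\mu\nu}\phi_\rho$. Hence the action (\ref{action}) is equivalent to the metric theory
$\frac m2R+\Leff$, where
\be\label{map}
\hat\Pi=\Pi+\frac1{2m}\frac{\partial\mathcal{Q}}{\partial w}~,\qquad
\Leff(\Pi)=\mathcal{L}_\phi(\hat\Pi)-\frac{\mathcal{Q}(w)}{2m}~.
\ee
These equations give $\Pi$ and $\Leff$ explicitly in terms of $\hat\Pi$. We call a configuration regular if the Jacobian of $\hat\Pi\mapsto\Pi$ does
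not vanish there, and we always work near a regular configuration. For $\mathcal{L}_\phi=f\,g^{\mu\nu}\hat\Pi_{\mu\nu}$ and the first constraint we have
$\mathcal{Q}=\frac83Xf^2$. This gives $\Leff=f\Box\phi+4Xf^2/3m$, as in Ref.~\cite{LiWang}.

Equation (\ref{map}) defines $\Leff$ for non-symmetric $\Pi$ as well, although only its restriction to symmetric $\Pi$ enters the action. Differentiating it, we find
\be\label{slope}
d\Leff=w\cdot d\hat\Pi-\frac1{2m}\frac{\partial\mathcal{Q}}{\partial w}\cdot dw=w\cdot d\Pi~.
\ee
As in the method of characteristics for a Hamilton-Jacobi equation, the two Lagrangians have the same gradient at corresponding points. The map can therefore be
run backwards. Given any $\Leff$, extended to non-symmetric $\Pi$, we set
\be\label{inverse}
w=\frac{\partial\Leff}{\partial\Pi}~,\qquad \hat\Pi=\Pi+\frac1{2m}\frac{\partial\mathcal{Q}}{\partial w}~,\qquad
\mathcal{L}_\phi(\hat\Pi)=\Leff(\Pi)+\frac{\mathcal{Q}(w)}{2m}~.
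\ee
Wherever $\Pi\mapsto\hat\Pi$ is invertible, the calculation (\ref{slope}) shows that $\partial\mathcal{L}_\phi/\partial\hat\Pi=w$, so this $\mathcal{L}_\phi$ leads to
the given $\Leff$. Every regular $\mathcal{L}_\phi$ arises in this way. It remains to find all degenerate $\Leff$.

\section{Degenerate higher derivative scalar field theories}

We take $X>0$ and define $A=\sqrt{2X}$, $n_\mu=-\phi_\mu/A$ and $\gamma_{\mu\nu}=g_{\mu\nu}+n_\mu n_\nu$. The second derivative decomposes as
\be\label{split}
\Pi_{\mu\nu}=-A\left(K_{\mu\nu}-n_\mu a_\nu-a_\mu n_\nu+Vn_\mu n_\nu\right)~,
\ee
where $K$ and $a$ are orthogonal to $n$. They are the extrinsic curvature and the acceleration of the slices of constant $\phi$, and
$V=-n^\mu\nabla_\mu\ln A$. We treat them as a $3\times3$ matrix, a vector and a scalar in an orthonormal frame. We write $Y(u,v)=Y_{ij}u^iv^j$, and $\cof Y$ is the
matrix of cofactors of $Y$. It is convenient to replace $\Leff$ by
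\be\label{F}
F(Z,a,V)=\Leff-m\,e_2(K)-m\,a^2~,\qquad Z\equiv K+V\gamma~.
\ee
At fixed $\phi$ and $X$ this is a rotationally invariant function. We make two assumptions:
\begin{itemize}
\item[(i)] $F$ is real analytic near an isotropic configuration, that is, one with $K\propto\gamma$ and $a=0$.
\item[(ii)] The Hessian $F_{ZZ}$ is invertible at that configuration.
\end{itemize}
The first holds if $\mathcal{L}_\phi$ is analytic and the configuration is regular. The second says that the metric sector is non-degenerate. It holds in particular whenever
the scalar sector is a small correction to the Einstein-Hilbert kinetic term. All statements below concern a neighborhood of this configuration, and they extend by
analytic continuation. The ``constants'' that appear are functions of $\phi$ and $X$.

We first compute the kinetic matrix of Ref.~\cite{LN} for an arbitrary foliation with conormal $\xi_\mu$. We write the Einstein-Hilbert term in its
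first order form $-\frac m2\mathcal{C}(\Gamma)$ and vary the velocities by
$\delta(\partial_\rho g_{\mu\nu})=\xi_\rho h_{\mu\nu}$ and $\delta(\partial_\mu\partial_\nu\phi)=\chi\,\xi_\mu\xi_\nu$. Then
\be
\delta\Gamma_{\rho\mu\nu}=\tfrac12(\xi_\mu h_{\nu\rho}+\xi_\nu h_{\mu\rho}-\xi_\rho h_{\mu\nu})~,\qquad
\delta\Pi_{\mu\nu}=\chi\,\xi_\mu\xi_\nu-\phi^\rho\delta\Gamma_{\rho\mu\nu}~.
\ee
With $h=h^\mu{}_\mu$, the part of the Lagrangian quadratic in these variations is
\be\label{kin0}
\mathcal{K}_\xi=\frac m2\left[\tfrac14\xi^2(h^2-h_{\mu\nu}h^{\mu\nu})+\tfrac12\xi^\mu h_{\mu\rho}h^{\rho\nu}\xi_\nu
-\tfrac12h\,\xi^\mu\xi^\nu h_{\mu\nu}\right]+\frac12\Leff''(\delta\Pi,\delta\Pi)~.
\ee
Diffeomorphism invariance provides four null vectors, $h_{\mu\nu}=\xi_\mu\epsilon_\nu+\xi_\nu\epsilon_\mu$ with $\chi=\phi^\mu\epsilon_\mu$. The theory is degenerate if there is a
fifth one for every timelike $\xi$ and every configuration.

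We normalize $\xi_\mu=-n_\mu+p_\mu$, where $p$ is orthogonal to $n$ and $|p|<1$. The four gauge vectors can be used to set $\chi=0$ and
$h_{\mu\nu}=-2\nu\,n_\mu n_\nu+2\kappa_{\mu\nu}$, with $\kappa$ orthogonal to $n$. Comparison with Eq.~(\ref{split}) gives
\be
\delta K=\kappa~,\qquad \delta a=\nu p~,\qquad \delta V=\nu~.
\ee
The bracket in Eq.~(\ref{kin0}) becomes
\bea
&&-2e_2(\kappa)+2p^2e_2(\kappa)+2|\kappa p|^2-2\kappa(p,p)\,\tr\kappa+2\nu\left[p^2\tr\kappa-\kappa(p,p)\right]\nonumber\\
&&\qquad=-2e_2(\kappa)-2\nu^2p^2+2\,\cof(\kappa+\nu\gamma)(p,p)~,
\eea
where we used $\cof\kappa=\kappa^2-(\tr\kappa)\kappa+e_2(\kappa)\gamma$. On the seven remaining variables $(\delta Z,\nu)$ the kinetic form is therefore
\be\label{kin}
\mathcal{K}_\xi=\frac12\,\delta^2F+m\,\cof(\delta Z)(p,p)~,
\ee
where $\delta^2F$ is the second derivative of $F$ along $(\delta Z,\nu p,\nu)$. U-degeneracy means that this form is singular at $p=0$. We need it to be singular for all $p$.

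By assumption (ii) we can pass to the Legendre transform
\be
\pi=F_Z~,\qquad \mathcal{H}(\pi,a,V)=\pi\cdot Z-F~,
\ee
which is again analytic and invariant. It satisfies $Z=\mathcal{H}_\pi$, $F_a=-\mathcal{H}_a$ and $F_V=-\mathcal{H}_V$. Put $p=k/\omega$, with $k$ a unit vector and $\omega>1$.
Let $T_k$ be the space of symmetric $2\times2$ matrices on the plane orthogonal to $k$, and let the subscript $\perp$ denote projection onto $T_k$. We define $J$ as
the adjugate operation on $T_k$, so that $J^2=1$ and
\be
Y_\perp\cdot JY_\perp=2\det Y_\perp=2\,\cof Y(k,k)~.
\ee
A null vector of (\ref{kin}) obeys
\be
\delta\pi=-\frac m{\omega^2}J\,\delta Z_\perp~,\qquad k\cdot\delta\mathcal{H}_a+\omega\,\delta\mathcal{H}_V=0~.
\ee
The first equation requires $\delta\pi\in T_k$. We now set $\nu=\omega\nu'$ and $q=\mathcal{H}_{\pi V}$, write $b=(\mathcal{H}_{\pi a}k)_\perp$, and denote by $E$ the restriction of
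$\mathcal{H}_{\pi\pi}$ to $T_k$. Substituting $\delta Z=\delta\mathcal{H}_\pi$, we obtain
\bea
&&\left(E+\omega^2J/m\right)\delta\pi+\nu'(b+\omega q_\perp)=0~,\nonumber\\
&&(b+\omega q_\perp)\cdot\delta\pi+\nu'\left[\mathcal{H}_{aa}(k,k)+2\omega\,k\cdot\mathcal{H}_{aV}+\omega^2\mathcal{H}_{VV}\right]=0~.
\eea
The operator $E+\omega^2J/m$ is invertible except at finitely many $\omega$. Degeneracy is thus equivalent to the identity
\be\label{master}
\mathcal{H}_{aa}(k,k)+2\omega\,k\cdot\mathcal{H}_{aV}+\omega^2\mathcal{H}_{VV}
=(b+\omega q_\perp)\cdot\left(E+\omega^2J/m\right)^{-1}(b+\omega q_\perp)
\ee
for all $k$ and $\omega$. We solve it by expanding at large $\omega$, using
\be
\left(E+\omega^2J/m\right)^{-1}=\frac m{\omega^2}J-\frac{m^2}{\omega^4}JEJ+\frac{m^3}{\omega^6}JEJEJ-\cdots~.
\ee

The orders $\omega^2$, $\omega$ and $\omega^0$ give $\mathcal{H}_{VV}=0$, $\mathcal{H}_{aV}=0$ and $\mathcal{H}_{aa}=2m\,\cof q$. Hence
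\be\label{H}
\mathcal{H}=V\Phi(\pi)+m\,\cof q\,(a,a)+U(\pi)~,\qquad q=\Phi'(\pi)~.
\ee
There is no term linear in $a$, because the half turns about the principal axes of $\pi$ preserve $\pi$ and have no common invariant vector.

Suppose first that $\det q$ vanishes identically. For diagonal $\pi$ the matrix $q$ is diagonal, with entries $\partial\Phi/\partial\pi_i$. By analyticity one of
these entries vanishes identically, and by permutation symmetry all of them do. Then $\Phi$ is constant and $U$ is left free. We return to this case below.

Otherwise we work on an open ball of values of $\pi$ where $\det q\neq0$, and we set $a=0$, so that $b=0$. With $\tilde q\equiv Jq_\perp$, the orders $\omega^{-2}$ and
$\omega^{-4}$ of Eq.~(\ref{master}) give
\be
\tilde q\cdot E\tilde q=0~,\qquad \det(E\tilde q)=0~.
\ee
Two eigenvalues of $q$ have the same sign, so $\tilde q$ is a definite $2\times2$ matrix for an open set of $k$. A real symmetric $2\times2$ matrix with zero determinant is
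semidefinite, and it can be orthogonal to a definite matrix only if it vanishes. Thus on this open set
\be\label{Eq}
\mathcal{H}_{\pi\pi}(\tilde q,Y)=0\qquad\mbox{for all }Y\in T_k~.
\ee

We claim that Eq.~(\ref{Eq}) forces $\mathcal{H}_{\pi\pi}$ to be a multiple of
\be\label{dewitt}
\mathcal{G}_q(Y,Y')=\tr(qYqY')-\tfrac12\,\tr(qY)\,\tr(qY')~.
\ee
This form does satisfy (\ref{Eq}), since $\tilde q\,q_\perp=\det q_\perp$ on the plane. For the converse, let $u$ and $v$ span the plane. Then
\be
\tilde q\;\propto\;q(v,v)\,u\otimes u+q(u,u)\,v\otimes v-q(u,v)\,(u\otimes v+v\otimes u)~.
\ee
With $Y=u\otimes u$, Eq.~(\ref{Eq}) is a polynomial identity in $(u,v)$ on an open set, so it holds for all complex $u$ and $v$. Write
$[u,v]=\mathcal{H}_{\pi\pi}(u\otimes u,v\otimes v)$. For a pair that is orthonormal with respect to $q$, the identity gives $[u,u]=-[u,v]=[v,v]$. Two generic unit vectors
have a common orthogonal unit vector, so $[u,u]$ takes the same value $c$ on all unit vectors. Now subtract $2c\,\mathcal{G}_q$. The remainder has $[u,u]=0$ for all
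$u$, and $[u,v]=0$ for orthogonal pairs. Differentiating $[u,u]=0$ shows that the remainder also vanishes on the pair $(u\otimes u,\,u\otimes v+v\otimes u)$. Hence $[u,v]$ is
unchanged under $v\to v+su$, and it vanishes for all pairs. The tensors $u\otimes u$ span the symmetric matrices, so the claim follows.

At $a=0$ we have $\mathcal{H}_{\pi\pi}=V\Phi''+U''$, and $V$ ranges over an interval. Therefore
\be\label{pde}
\Phi''=\alpha_1(\pi)\,\mathcal{G}_q~,\qquad U''=\alpha_2(\pi)\,\mathcal{G}_q~.
\ee
The first equation reads $dq=\alpha_1[\,q\,d\pi\,q-\frac12q\,\tr(q\,d\pi)]$, and it implies
\be
d\,\cof q=\det q\left[q^{-1}\tr(q^{-1}dq)-q^{-1}dq\,q^{-1}\right]=\lambda\,d\pi~,\qquad \lambda\equiv-\alpha_1\det q~.
\ee
Taking the exterior derivative, we find $d\lambda\wedge d\pi^{ij}=0$ for all six components. So $\lambda$ is a constant.

If $\lambda=0$, then $q$ is constant. Analyticity and invariance give $q=\sigma\gamma$ with $\sigma\neq0$. The tensor $U'''=d\alpha_2\otimes\mathcal{G}_q$ is totally symmetric and
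$\mathcal{G}_q$ is non-degenerate, so $\alpha_2$ is constant. It is non-zero by (ii). Thus $\Phi=\sigma\,\tr\pi+\Phi_0$, and $U$ is a multiple of
$\pi\cdot\pi-\frac12(\tr\pi)^2$ plus terms $z\,\tr\pi+U_0$. The inverse Legendre transform is quadratic and is given in Eq.~(\ref{I}) below.

If $\lambda\neq0$, integration gives $\cof q=\lambda(\pi-\rho\gamma)$, where analyticity and invariance force the constant matrix to be isotropic. From
$d\Phi=q\cdot d\pi$ and $q\cdot d\,\cof q=2\,d\det q$ we get $\Phi=2\det q/\lambda+\Phi_0$. The second equation in (\ref{pde}) becomes $dU'=(\alpha_2/\alpha_1)\,dq$. The components
of $q$ are good coordinates because $\Phi''$ is invertible, so $\alpha_2/\alpha_1$ is a constant $V_0$, and $U'=V_0q+z\gamma$. With $W\equiv V+V_0$ we arrive at
\be\label{HIII}
\mathcal{H}=\frac{2W}{\lambda}\det q+m\lambda\,(\pi-\rho\gamma)(a,a)+z\,\tr\pi+\Phi_0V+U_0~.
\ee
Assumption (ii) requires $W\neq0$. The Legendre transform is inverted by
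\be\label{qdef}
Z=Wq+m\lambda\,a\otimes a+z\gamma~,\qquad
F=\pi\cdot Z-\mathcal{H}=\frac W\lambda\det q+\rho\,(\tr Z-3z)-\Phi_0V-U_0~.
\ee

Conversely, all three cases satisfy Eq.~(\ref{master}) exactly, for every $a$. When $\Phi$ is constant both sides vanish. In the other two cases $b=0$, because
$\mathcal{H}_{\pi a}k=m\lambda(a\otimes k+k\otimes a)$ has no transverse part. Moreover $\mathcal{H}_{\pi\pi}\propto\mathcal{G}_q$, so $E\tilde q=0$ and
$(E+\omega^2J/m)\tilde q=\omega^2q_\perp/m$. The right hand side of Eq.~(\ref{master}) is then $m\,q_\perp\cdot\tilde q=2m\,\cof q(k,k)$, which equals the left hand side.

This proves our main result. {\it Under assumptions (i) and (ii), the theory is degenerate in every spacelike foliation if and only if, up to terms
$c_0+c_1\tr Z+c_2V$, the function (\ref{F}) has one of the forms}
\bea
F_{\rm I}&=&\alpha\,e_2(Z-\sigma V\gamma)-m\sigma^2a^2~,\qquad\alpha\sigma\neq0~,\label{I}\\
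F_{\rm II}&=&F_0(Z)~,\label{II}\\
F_{\rm III}&=&\frac{\det\left(Z-z\gamma-m\lambda\,a\otimes a\right)}{\lambda\,(V+V_0)^2}~,\qquad\lambda\neq0~.\label{III}
\eea
{\it Here $F_0$ is any invariant analytic function with invertible Hessian, and $F_0$ and all the coefficients may depend on $\phi$ and $X$. The regular degenerate metric-affine Lagrangians
are exactly those obtained through Eq.~(\ref{inverse}) from extensions of these three families to non-symmetric $\Pi$.}

Family I is the quadratic class Ia of Refs.~\cite{LN,cubic} with an Einstein-Hilbert curvature term. Family II contains every degenerate polynomial $\Leff$ of degree
higher than two, and we will see that it is cosmologically unstable. Family III is the new one.

Degeneracy removes a whole degree of freedom. To see this we adapt the boost argument of Ref.~\cite{CKR}. In an arbitrary foliation the Lagrangian is of first order in the
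fields $y^A=(g_{\mu\nu},\dot\phi)$, and together with $\phi$ these give twelve canonical pairs. Consider a generic point, where the kinetic matrix has rank six.
The fifth null vector gives a primary constraint $\Psi$, which depends on the momenta $p_A$ but not on the momentum of $\phi$. Its bracket with itself is
\be
\{\Psi[\epsilon_1],\Psi[\epsilon_2]\}=\int d^3x\,(\epsilon_1\partial_i\epsilon_2-\epsilon_2\partial_i\epsilon_1)\,v^A\frac{\partial\Psi}{\partial(\partial_iy^A)}~,\qquad
v^A=\frac{\partial\Psi}{\partial p_A}~.
\ee
The constraint vanishes identically when $p_A=\partial L/\partial\dot y^A$. Differentiating this identity shows that $v$ is a null vector and that
\be
v^A\frac{\partial\Psi}{\partial(\partial_iy^A)}=-v^Av^B\frac{\partial^2L}{\partial\dot y^A\,\partial(\partial_iy^B)}
=-\sqrt{-g}\,\frac{\partial\mathcal{K}_\xi}{\partial\xi_i}(v)~.
\ee
Since the rank stays equal to six for nearby $\xi$, the vector $v$ extends to a smooth family of null vectors $v(\xi)$. Differentiating $\mathcal{K}_\xi(v(\xi))=0$ shows that the last expression vanishes.
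So $\Psi$ weakly commutes with itself, and it either generates a secondary constraint or is first class. Together with the eight first class constraints from diffeomorphisms,
this leaves at most $12-8-1=3$ degrees of freedom. Matter whose Lagrangian contains only first derivatives of the matter fields, and neither the connection nor derivatives of the
metric, adds a separate block to $\mathcal{K}_\xi$ and preserves the degeneracy.

We can now settle the projective invariant case. Here $r^\mu=0$, the Lagrange multipliers vanish, and the two forms (\ref{Q}) agree. By Eq.~(\ref{slope}),
$\partial\Leff/\partial V=-Aw^{\mu\nu}n_\mu n_\nu=0$ at fixed $K$, which is the U-degeneracy found in Ref.~\cite{AS2}. Thus $F$ depends on $Z$ and $V$ only through $Z-V\gamma$, and
$q=\gamma$. Only family I with $\sigma=1$ has this property. Under (i) and (ii), a projective invariant theory of the form (\ref{action}) is therefore degenerate if and only if
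\be\label{proj}
\Leff=c_0+c_1\tr K+c_3\,e_2(K)~.
\ee
This is the form obtained in Ref.~\cite{AS1} from the Galileons up to quartic order. Higher powers of the connection produce no other degenerate theory.

In particular, the projective invariant Galileons of Ref.~\cite{AS1} are $\mathcal{L}_\phi=\sum_{j=0}^3g_j\,e_j(\hat K)$, where $-A\hat K$ is the projection of $\hat\Pi$ orthogonal to $n$.
Now $w$ is purely spatial and $\mathcal{Q}=A^2(w\cdot w-\frac12t^2)$. With $D=\partial\mathcal{L}_\phi/\partial\hat K$, Eq.~(\ref{map}) gives
$K=\hat K-(D-\frac12\gamma\,\tr D)/m$. This map commutes with transposition, so $\hat K$ is symmetric near a regular isotropic point. Since
$\pi=m(K-\gamma\,\tr K)+D$, we find
\be
\pi=m(\hat K-\gamma\,\tr\hat K)~,\qquad \mathcal{H}=V\tr\pi+m\,a^2-m\,e_2(\hat K)-\mathcal{L}_\phi(\hat K)~.
\ee
The nonlinear connection equation is thus solved by the linear relation $\hat K=(\pi-\frac12\gamma\,\tr\pi)/m$, and (ii) follows from regularity. For $g_3\neq0$ the function $\mathcal{H}$ is
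cubic in $\pi$, so the quintic Galileon is U-degenerate but not degenerate. The other index ordering of the quintic term in Ref.~\cite{AS1} is also invariant under transposition
and agrees with this one for symmetric $\hat K$. It therefore gives the same effective theory on these branches, as was conjectured there.

\section{A simple model}

We now write family III in covariant form. Choose $\lambda=-\ell/m$ and $V_0=-z=1/\ell$, and define $B=K+\ell\,a\otimes a$. The determinant in Eq.~(\ref{III}) becomes $\det(W\gamma+B)$.
Expanding it and dropping terms linear in $K$ and $V$, we find
\be\label{unitary}
\Leff=m\,e_2(K)-\frac{m\,e_2(B)}{1+\ell V}-\frac{m\ell\,e_3(B)}{(1+\ell V)^2}~.
\ee
We have $e_2(B)=e_2(K)+\ell\,[a^2\tr K-K(a,a)]$ and $e_3(B)=e_3(K)+\ell\,\cof K(a,a)$. On the other hand, Eq.~(\ref{split}) gives
\bea
e_3(\Pi)&=&-A^3\left[e_3(K)-Ve_2(K)+a^2\tr K-K(a,a)\right]~,\nonumber\\
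e_4(\Pi)&=&A^4\left[-Ve_3(K)+\cof K(a,a)\right]~,\qquad \phi^\mu\phi^\nu\Pi_{\mu\nu}=-A^3V~.
\eea
With $\ell=GA^3/m$ we have $\Delta=1+\ell V$, and Eq.~(\ref{unitary}) becomes exactly the last two terms of Eq.~(\ref{model}). The general member of family III follows by replacing
$\Pi_{\mu\nu}$ with $\Pi_{\mu\nu}+z_1g_{\mu\nu}+z_2\phi_\mu\phi_\nu$ and adding terms linear in $\Pi$. Indeed, this replacement shifts $K$ and $V$ independently, and so it restores general $z$ and $V_0$.

The degeneracy of this family can also be checked without the Legendre transform. Let $q$ be defined by the first equation in (\ref{qdef}), so that $F_{\rm III}=W\det q/\lambda$, and let
$\det''_q$ be the second derivative of the determinant at $q$. The first order variation of $q$ is given by
$W\delta q=\delta Z-\nu q-m\lambda\nu(a\otimes p+p\otimes a)$. Then
\bea
\tfrac12\delta^2F_{\rm III}&=&\frac W{2\lambda}\,{\det}''_q(\delta q,\delta q)-m\nu^2\cof q(p,p)~,\nonumber\\
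\cof(\delta Z)(p,p)&=&\nu^2\cof q(p,p)+\nu W\,{\det}''_q(\delta q,p\otimes p)+W^2\cof(\delta q)(p,p)~.
\eea
Since $\det''_q(p\otimes p,p\otimes p)=0$, the kinetic form (\ref{kin}) is
\be
\mathcal{K}_\xi=\frac W{2\lambda}\,{\det}''_q(Y,Y)+mW^2\,\cof Y(p,p)~,\qquad Y=\delta q+m\lambda\nu\,p\otimes p~.
\ee
It depends on only six combinations of the seven variables. Furthermore, the minors of the kinetic matrix (\ref{kin0}) of the model (\ref{model}) are rational in $G$, $\phi_\mu$, $\Pi$ and $\xi$.
The degeneracy therefore persists for spacelike and null $\phi_\mu$, wherever $\Delta\neq0$.

For $G\propto X$ and $M_P\to\infty$, the term $G\,e_3(\Pi)$ is the flat space quintic Galileon. Its covariantization in Ref.~\cite{DEV} needs a coupling to the Einstein tensor. The curvature free
version of Ref.~\cite{GLPV} is not degenerate in the presence of the Einstein-Hilbert term \cite{LN,CHKT}. In Eq.~(\ref{model}) the role of the curvature coupling is played by an
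infinite series of Planck suppressed self-interactions.

The model is not a disguised form of a quadratic or cubic DHOST theory under conformal and disformal transformations depending on $\phi$ and $X$. Such transformations and total derivatives keep the field
equations polynomial in the second and higher derivatives. Here the coefficient of the fourth time derivative of $\phi$ in the scalar equation is
$\partial^2\Leff/\partial\ddot\phi^2$, which has a pole at $\Delta=0$. Correspondingly, the primary constraint involves $\Phi\propto\sqrt{\det(\pi-\rho\gamma)}$ and is nonlinear in the momenta. In the terminology of
Ref.~\cite{CKR} the model is of the nonlinear constraint type.

The metric-affine Lagrangian of the model is given exactly by Eq.~(\ref{inverse}), with Eq.~(\ref{model}) read as a function of a general matrix $\Pi$. The map is regular near $\Pi=0$, where $\Leff''$ vanishes.
Its first terms are
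\be
\mathcal{L}_\phi=\mathcal{L}_0+\frac1m\left[G^2e_3(\hat\Pi)\,\phi^\mu\phi^\nu\hat\Pi_{\mu\nu}+G^2\phi_\mu\phi^\mu e_4(\hat\Pi)
-\frac12\mathcal{Q}\!\left(\frac{\partial\mathcal{L}_0}{\partial\hat\Pi}\right)\right]+O(m^{-2})~,
\ee
where $\mathcal{L}_0=P+f\,e_1(\hat\Pi)+G\,e_3(\hat\Pi)$. By the result (\ref{proj}) it cannot be projective invariant. So within the action (\ref{action}) the new family requires a constraint on the connection, such as those of
Ref.~\cite{LiWang}.

Finally we show that the model has healthy cosmological solutions. We let $P$, $f$ and $G$ depend only on $X$ and use the unitary gauge $\phi=t$, with lapse $N=e^\nu$. Consider a de Sitter background
with $\nu=0$ and $K=H\gamma$, where $H>0$. On it $q=\sigma\gamma$, with
\be
\sigma=1+\beta~,\qquad \beta=\ell H~.
\ee
Up to a divergence and terms linear in $K$ and $V$, the total Lagrangian is $\frac m2R^{(3)}+m\,a^2+F_{\rm III}$. To second order in the perturbations it equals
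\be
\frac m2R^{(3)}+m(1-\sigma^2)a^2-m\sigma\,e_2(\delta K-\beta V\gamma)+f_0(\nu)+f_1(\nu)\,\tr\delta K+f_2(\nu)V~,
\ee
for some functions $f_0$, $f_1$ and $f_2$. We reduce it in the way used for DHOST theories in Ref.~\cite{LMNV}. Define $\bar\gamma_{ij}=e^{-2\beta\nu}\gamma_{ij}$, so that
$\bar K^i{}_j=K^i{}_j-\beta V\delta^i_j$. After an integration by parts, the curvature term contributes $m(2\beta+\beta^2)a^2$, which cancels $m(1-\sigma^2)a^2$. For any function $u(\nu)$, the
density $N\sqrt{\bar\gamma}\,(u\,\tr\bar K+u'V)$ is a total derivative. We use it to remove the term linear in $V$ and the constant part of the coefficient of $\tr\delta\bar K$. This leaves
\be\label{quad}
S=\int dt\,d^3x\sqrt{\bar\gamma}\left\{\frac m2e^{\sigma\nu}\bar R^{(3)}
+N\left[-m\sigma\,e_2(\delta\bar K)+\theta\,\nu\,\tr\delta\bar K+\mu_0+\mu_1\nu+\frac\mu2\nu^2\right]\right\}~.
\ee
The background equations are $\mu_0=\mu_1=0$. The term $f\Box\phi$ contributes $-df/d\nu$ to $\theta$, and $P$ adds $e^{3\beta\nu}P$ to the square bracket. For any $G$, we can therefore choose $f$ and $P$ so
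that the background is a solution and $\theta$ and $\mu$ take prescribed values.

For tensor perturbations $h_{ij}$, Eq.~(\ref{quad}) gives
\be
S_T=\frac m8\int dt\,d^3x\,e^{3Ht}\left[\sigma\,\dot h_{ij}^2-e^{-2Ht}(\partial h_{ij})^2\right]~.
\ee
For scalar perturbations we set $\bar\gamma_{ij}=e^{2Ht+2\zeta}\delta_{ij}$ and take the shift to be $N^i=\partial_i\psi$. Then
$\delta\bar K^i{}_j=(\dot\zeta-H\nu)\delta^i_j-\partial_i\partial_j\psi$. Variation with respect to $\psi$ gives $2m\sigma(\dot\zeta-H\nu)=\theta\nu$, that is, $\nu=\dot\zeta/\Theta$ with
$\Theta=H+\theta/2m\sigma$. The curvature term equals $m\,e^{Ht}[(\partial\zeta)^2+2\sigma\,\partial\nu\cdot\partial\zeta]$. Substituting for $\nu$ and integrating by parts in time, we obtain
\be
S_S=\int dt\,d^3x\,e^{3Ht}\left[\left(\frac{3\theta^2}{4m\sigma}+\frac\mu2\right)\frac{\dot\zeta^2}{\Theta^2}
-m\left(\frac{\sigma H}{\Theta}-1\right)e^{-2Ht}(\partial\zeta)^2\right]~.
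\ee
Exactly one scalar and two tensor modes propagate. They have neither ghost nor gradient instabilities if
\be
\ell H>-1~,\qquad 0<\Theta<\sigma H~,\qquad \mu>-\frac{3\theta^2}{2m\sigma}~.
\ee
For example, take $\ell H>0$, $\theta=0$ and $\mu\geq2m\ell H^3$. Then the squared speeds $c_T^2=1/(1+\ell H)$ and $c_S^2=2m\ell H^3/\mu$ are positive and do not exceed one. The metric-affine description (\ref{inverse}) is regular on this
background at least for small $\ell H$. The measured speed of gravitational waves \cite{GW} would require $|\ell H|\lesssim10^{-15}$ for this model today, so sizable effects are of interest mainly in the early universe.

The same reduction applies to family II, with $\bar\gamma_{ij}=N^2\gamma_{ij}$ and $\bar K=Z$. In this case the coefficient of $\sqrt{\bar\gamma}\,\bar R^{(3)}$ is $m/2$, independent of the lapse, and no other gradient term remains.
The variables $\nu$ and $\partial^2\psi$ enter algebraically, and the gradient term of $\zeta$ is $+m(\partial\zeta)^2$ times the scale factor. Whenever this mode propagates on a flat Friedmann-Robertson-Walker background, it is therefore a ghost or has a gradient instability. This is the
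pathology found for the corresponding polynomial theories in Refs.~\cite{dRM,LMNV}.

\section{Summary}

We have found all degenerate theories in which a scalar Lagrangian with arbitrary dependence on the second derivatives is added to Einstein-Hilbert gravity, in the metric-affine formalism as well as in the metric one.
The classification assumes analyticity near a regular isotropic configuration and a non-degenerate metric sector. The connection is eliminated by the invertible map (\ref{map}), and the degeneracy conditions
reduce to the single identity (\ref{master}), whose solutions are Eqs.~(\ref{I})--(\ref{III}). Apart from the known quadratic class, only the rational family (\ref{III}) can have stable cosmological perturbations. It contains a
covariantization of the quintic Galileon with no curvature coupling, and we have exhibited linearly stable de Sitter solutions of it. Projective invariance guarantees degeneracy on the slices of constant $\phi$, but it is neither necessary nor
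sufficient for degeneracy in all foliations.

A coupling of $R$ to a function of $\phi$ and $X$ in the metric theory is covered by our result whenever the conformal transformation to the Einstein frame is invertible. Couplings of the curvature to $\Pi_{\mu\nu}$ and theories with a
singular metric sector are not covered. We have also not determined whether the new family can be related to the Horndeski theory by field redefinitions containing second derivatives of the scalar, such as those of Ref.~\cite{TMM}.

\end{document}
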